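\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{key}{Key Statement}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\MCM}{\mathsf{MCM}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\fmod}{\mathsf{mod}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\ba}{\mathbf{a}}
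\newcommand{\bp}{\mathbf{p}}
\newcommand{\bi}{\bar{\imath}}

\begin{document}

\title[Relative singularity categories via framed mesh algebras]
{Relative singularity categories\\ via framed mesh algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalck and Yang proved that, for a complete Gorenstein ring of finite
Cohen--Macaulay type, the singularity category and the relative singularity
category of the Auslander resolution determine each other. We give a short
proof which uses only complexes of modules over ordinary algebras. Given two
stably equivalent rings, we embed both relative singularity categories into the
derived category of a single quiver algebra. A universal property shows that
the two images coincide.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The singularity category $\cd_{sg}(R)=\cd^b(\fmod R)/K^b(\proj R)$ of a
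Noetherian ring goes back to Buchweitz \cite{Buchweitz}. Replacing
$\cd^b(\fmod R)$ by the derived category of a non-commutative resolution gives
the relative singularity category of Burban \& Kalck \cite{BurbanKalck}. The
main result of Kalck's thesis \cite{Kalck}, obtained jointly with Yang
\cite{KY1}, compares the two constructions. The purpose of this article is to
give an elementary proof of it.

\subsection{Setup}
Fix an algebraically closed field $k$ of any characteristic. The letters $R$ and
$R'$ stand for commutative complete local Gorenstein $k$-algebras with residue
field $k$. Functors are $k$-linear; this convention is implicit in
\cite{Kalck,KY1} and explicit in \cite{KY2}. We write $\MCM(R)$ for the category
of maximal Cohen--Macaulay modules and $\ul{\MCM}(R)$ for its stable category.

Let $F$ be a finitely generated $R$-module having $R$ as a direct summand. The
algebra $A=\End_R(F)$ is a \emph{non-commutative resolution} of $R$ if its
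global dimension is finite. In this case $\Hom_R(F,-)$ identifies $K^b(\add F)$
with $K^b(\proj A)\cong\cd^b(\fmod A)$.

\begin{defn}
The \emph{relative singularity category} of such a resolution is
\begin{align}
\Delta_R(A)=\frac{\cd^b(\fmod A)}{K^b(\proj R)}
=\frac{K^b(\add F)}{K^b(\proj R)}.
\end{align}
\end{defn}

We always use the second description. If $\MCM(R)$ has finitely many
indecomposable objects up to isomorphism, then $R$ is called
\emph{$\MCM$--finite}. Taking their direct sum for $F$, we obtain the
\emph{Auslander algebra} of $R$.

\subsection{Main result}
We prove \cite[Theorem 1.4]{Kalck} in the more precise form given in
\cite[\S 5.4.3]{Kalck}.

\begin{thm}[Kalck--Yang]\label{T:Main}
For $\MCM$--finite rings $R$ and $R'$ with Auslander algebras $A$ and $A'$, the
following are equivalent.
\begin{itemize}
\item[(a)] There is an additive equivalence
$\varphi\colon\ul{\MCM}(R)\to\ul{\MCM}(R')$ with
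$\varphi(\tau X)\cong\tau\varphi(X)$ for all objects $X$, where $\tau$ is the
Auslander--Reiten translation.
\item[(b)] $\ul{\MCM}(R)$ and $\ul{\MCM}(R')$ are triangle equivalent.
\item[(c)] $\Delta_R(A)$ and $\Delta_{R'}(A')$ are triangle equivalent.
\end{itemize}
The implication $(c)\Rightarrow(b)$ is valid for arbitrary non-commutative
resolutions $A$ and $A'$, whether or not $R$ and $R'$ are $\MCM$--finite.
\end{thm}

In \cite{Kalck} the last assertion is stated for isolated singularities. We do
not need this hypothesis.

\subsection{Idea of the proof}
The difficult implication is $(a)\Rightarrow(c)$, because $\varphi$ gives no
evident functor between the categories of complexes. We construct an algebra $C$
which acts on modules over both rings. Its quiver is the stable
Auslander--Reiten quiver of $R$, with vertices $1,\dots,r$, together with one
new vertex in each mesh. It has one relation per mesh.

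The new vertices serve two purposes. First, a mesh relation which holds only
modulo free modules becomes an exact equation once a suitable free module is
placed at the new vertex. Second, they force the meshes to be projective
resolutions of simple $C$-modules. Comparing these resolutions with the almost
split sequences leads to the following statement, see Theorem \ref{T:Key}.

\begin{key}
Let $\cn\subseteq\cd(C)$ consist of the right bounded complexes whose cohomology
modules are finite iterated extensions of the simple modules at $1,\dots,r$. The
functors $Y\mapsto H^0(Y)e_j$ on $\cn$ are corepresented by objects
$U_1,\dots,U_r$. Both $\Delta_R(A)$ and $\Delta_{R'}(A')$ are equivalent to the
triangulated subcategory generated by these objects.
\end{key}

\begin{ex}
Let $R=k[u]/(u^2)$ and $R'=k[[u,v,w]]/(u^2+vw)$. Then $C$ is the
five-dimensional algebra with arrows $x\colon1\to\bar1$ and $y\colon\bar1\to1$
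and relation $yx=0$. It acts on $k\oplus R$ and on $J\oplus R'^{\,2}$, where
$J=(u,v)$, by means of the almost split sequences
\[
0\to k\xrightarrow{x}R\xrightarrow{y}k\to0
\qquad\text{and}\qquad
0\to J\xrightarrow{x}R'^{\,2}\xrightarrow{y}J\to0 .
\]
\end{ex}

\begin{rem}[Other proofs]
(a) \, In \cite{Kalck,KY1}, the category $\Delta_R(A)$ is identified with the
perfect derived category of a dg algebra. This uses recollements, the
Neeman--Thomason localization theorem and, to remove an idempotent completion,
negative K-theory. The dg algebra is shown to have finite dimensional cohomology
in each degree, and is then computed from a fractional Calabi--Yau property by
$A_\infty$ Koszul duality. Finally, the result is shown to be independent of a
choice of minimal relations in a complete path algebra. None of these steps is
needed below.

\noindent
(b) \, Related dg models have recently been studied by Tomonaga \cite{Tomonaga}
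and Hanihara \cite{Hanihara}. One can also deduce $(b)\Rightarrow(c)$ from
Booth's description of the dg model as a truncation \cite{Booth}, together with
Muro's theorem on the uniqueness of enhancements \cite{Muro}, which rests on an
obstruction theory for $A_\infty$-structures. We do not use enhancements.
\end{rem}

\begin{rem}[Sources of the ideas]
(a) \, Inserting a vertex into each mesh is modelled on the Nakajima categories
of Keller \& Scherotzke. Lemma \ref{L:Resolution} is an analogue of the
resolutions in \cite[Section 3]{KellerScherotzke}.

\noindent
(b) \, The insight that the simple modules and their mesh resolutions control
$\Delta_R(A)$ is due to Kalck \& Yang. Our universal property takes the place of
their double Koszul dual. Step 3 in the proof of Proposition \ref{P:Universal}
is a standard argument from the theory of localization with respect to homology,
cf.~\cite{Bousfield}.

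\noindent
(c) \, For $(c)\Rightarrow(b)$ we keep the strategy of \cite{Kalck,KY1}, see also
Thanhoffer de V\"olcsey \& Van den Bergh \cite{TV}. Up to direct summands,
Proposition \ref{P:Recover} is a case of \cite[Theorem 1.1]{KY2}. We give a
direct proof.
\end{rem}

\subsection{Contents and structure}
Section \ref{S:Acyclic} describes $\Delta_R(A)$ by acyclic complexes and recovers
$\cd_{sg}(R)$ from it. Section \ref{S:Mesh} introduces the algebra $C$.
Section \ref{S:Main} contains the Key Statement and the proof of
Theorem \ref{T:Main}.

\section{Relative singularity categories and acyclic complexes}\label{S:Acyclic}

After listing the results which we quote, we compute the morphisms in
$\Delta_R(A)$ for an arbitrary non-commutative resolution $A=\End_R(F)$.

\subsection{Notations and classical results}
We write $D=\Hom_k(-,k)$ and $K=K^-(\fmod R)$. The total Hom-complex is denoted
by $\Hom^\bullet$. Subcategories are full and closed under isomorphisms. Besides
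textbook homological algebra and Auslander--Reiten theory, we use the following
facts.
\begin{itemize}
\item[(A)] If $R$ is $\MCM$--finite, then $\MCM(R)$ has almost split sequences,
$\ul{\MCM}(R)$ is Hom-finite, and the Auslander algebra has finite global
dimension (Auslander \cite{Auslander}).
\item[(B)] $\ul{\MCM}(R)$ and $\cd_{sg}(R)$ are triangle equivalent
(Buchweitz \cite[Theorem 4.4.1]{Buchweitz}).
\end{itemize}
Let $\cb$ and $\cu$ be triangulated subcategories of a triangulated category
$\ct$. The next two statements are due to Verdier \cite[\S II.2.3]{Verdier}, see
also \cite[\S 1.6]{KS}.
\begin{itemize}
\item[(V1)] If $\Hom_\ct(\cu,Y)=0$, then
$\Hom_\ct(X,Y)\to\Hom_{\ct/\cu}(X,Y)$ is bijective for all $X$.
\item[(V2)] If every morphism from an object of $\cb$ to an object of $\cu$
factors through $\cb\cap\cu$, then $\cb/(\cb\cap\cu)\to\ct/\cu$ is fully
faithful.
\end{itemize}

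\subsection{Augmented free resolutions}
For $X\in K$, choose a quasi-isomorphism $\bp X\to X$ with
$\bp X\in K^-(\proj R)$ and let $\ba X$ be its cone. We get a triangle
\begin{align}\label{E:Triangle}
\bp X\longrightarrow X\xrightarrow{\ \varepsilon\ }\ba X\longrightarrow\bp X[1]
\end{align}
with $\ba X$ acyclic. There are no non-zero morphisms from $K^-(\proj R)$ to
acyclic complexes. Hence
\begin{align}\label{E:Adjoint}
\varepsilon^*\colon\Hom_K(\ba X,Y)\xrightarrow{\ \sim\ }\Hom_K(X,Y)
\qquad\text{for acyclic }Y.
\end{align}
So $\ba$ is left adjoint to the inclusion of the acyclic complexes. In
particular, it is a triangle functor. If $N$ is a module, then $\ba N$ is a free
resolution augmented by $N$ in degree $0$. For every finitely generated module
$L$, the complex $\Hom_R(L,\ba N)$ therefore vanishes in positive degrees, and
\begin{align}\label{E:Stable}
H^{-n}\Hom_R(L,\ba N)=\ul{\Hom}_R(L,\Omega^nN)\qquad\text{for }n\geq0 .
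\end{align}

\begin{lem}\label{L:Acyclic}
We have $K^b(\add F)\cap K^-(\proj R)=K^b(\proj R)$, and $\ba$ induces a fully
faithful triangle functor $\Delta_R(A)\to K$.
\end{lem}

\begin{proof}
A chain map from a bounded complex to a right bounded complex $P$ of finitely
generated free modules lands in a brutal truncation $P^{\geq n}\subseteq P$.
Thus it factors through $K^b(\proj R)$. Since $K^b(\proj R)$ is closed under
direct summands, the first claim follows. Moreover, (V2) shows that
$\Delta_R(A)\to K/K^-(\proj R)$ is fully faithful. In the latter quotient
$\varepsilon$ is a natural isomorphism, and morphisms $\ba X\to\ba Y$ are the
same as in $K$ by (V1).
\end{proof}

\subsection{Recovering the singularity category}

\begin{prop}\label{P:Recover}
Let $\Delta=\Delta_R(A)$ and
\[
\Delta_0=\{X\in\Delta\mid\text{for each }Y\in\Delta,\
\Hom_\Delta(Y,X[n])=0\text{ for }n\ll0\}.
\]
Then there is a triangle equivalence $\Delta/\Delta_0\cong\cd_{sg}(R)$.
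\end{prop}

\begin{proof}
We first show that $X\in\Delta_0$ if and only if $X$ is a perfect complex of
$R$-modules. By Lemma \ref{L:Acyclic} and \eqref{E:Adjoint},
\[
\Hom_\Delta(Y,X[n])\cong\Hom_K(Y,\ba X[n]).
\]
If $X$ is perfect, then $\bp X$ and $\ba X$ can be chosen bounded, so
$X\in\Delta_0$. Conversely, let $X\in\Delta_0$. Taking $Y=F$, we see that the
right bounded complex $\Hom_R(F,\ba X)$ of finitely generated projective
$A$-modules has bounded cohomology. As $A$ has finite global dimension, it lies
in $K^b(\proj A)$. This means that $\ba X\in K^b(\add F)$. Then
$\bp X\in K^b(\add F)$ by \eqref{E:Triangle}, and $X$ is perfect by
Lemma \ref{L:Acyclic}.

Next, let $Z\in K^b(\fmod R)$. The complex $\Hom_R(F,Z)$ has a bounded resolution
by finitely generated projective $A$-modules. By Yoneda's lemma, this resolution
is induced by a chain map $q\colon Z'\to Z$ with $Z'\in K^b(\add F)$. Since
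$\Hom_R(F,q)$ is a quasi-isomorphism, all morphisms from $K^b(\add F)$ to $Z$
factor through $q$. Since $R\in\add F$, the map $q$ is itself a
quasi-isomorphism; in particular, $Z'$ is acyclic if $Z$ is. So the functor
\[
K^b(\add F)/\{\text{acyclic complexes}\}\longrightarrow\cd^b(\fmod R)
\]
is dense, and it is fully faithful by (V2). Dividing both sides by the perfect
complexes gives the claim.
\end{proof}

\section{Framed mesh algebras}\label{S:Mesh}

From now on $R$ and $R'$ are $\MCM$--finite. We attach an algebra $C$ to $R$,
resolve its simple modules, and show that it acts on maximal Cohen--Macaulay
modules over any stably equivalent ring. Paths are composed like maps, and
$s(\alpha)$ and $t(\alpha)$ are the source and target of an arrow $\alpha$.

\subsection{Definition}
Let $M_1,\dots,M_r$ be the non-free indecomposable objects of $\MCM(R)$, and
define $i^+$ by $M_{i^+}\cong\tau^{-1}M_i$. Fix almost split sequences
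\begin{align}\label{E:AR}
0\longrightarrow M_i\longrightarrow E_i\oplus P_i\longrightarrow M_{i^+}
\longrightarrow0,
\qquad E_i=\bigoplus_{s(\alpha)=i}M_{t(\alpha)},
\end{align}
with $P_i$ free. The decompositions of the $E_i$ define a quiver $Q$ with
vertices $1,\dots,r$. Denote the components of the two maps which involve $E_i$
by
\[
f_i=(f_\alpha)\colon M_i\to E_i
\qquad\text{and}\qquad
g_i=(g_\alpha)\colon E_i\to M_{i^+}.
\]
Sending $\alpha$ to $f_\alpha$ defines an algebra homomorphism
\[
\pi\colon kQ\longrightarrow\Lambda:=\ul{\End}_R(M_1\oplus\dots\oplus M_r).
\]
It is surjective. Indeed, $\End_R(M_i)$ is local with residue field $k$, and
every non-isomorphism $M_i\to M_j$ factors stably through $f_i$. Hence
$\Lambda=\sum_ik\,\pi(e_i)+\sum_\alpha\Lambda\,\pi(\alpha)$. The $\pi(\alpha)$
lie in the radical of $\Lambda$, which is nilpotent by (A), so the claim follows
by iterating this equation. We can therefore choose, for each arrow $\alpha$
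starting in $i$, an element
\[
\alpha^*\in e_{i^+}\,kQ\,e_{t(\alpha)}
\qquad\text{with}\qquad\pi(\alpha^*)=g_\alpha .
\]

\begin{defn}
Let $\widetilde Q$ be obtained from $Q$ by adding, for each $i$, a new vertex
$\bi$ and arrows $x_i\colon i\to\bi$ and $y_i\colon\bi\to i^+$. The \emph{framed
mesh algebra} is
\begin{align}
C=k\widetilde Q/(\rho_1,\dots,\rho_r),
\qquad\text{where}\quad
\rho_i=y_ix_i+\sum_{s(\alpha)=i}\alpha^*\alpha .
\end{align}
Let $S_i$ be the one-dimensional left $C$-module at the vertex $i$ on which all
arrows act as zero.
\end{defn}

The path algebra is not completed, and $C$ may be infinite dimensional. The
choices above are fixed once and for all. We never need to compare different
choices.

\begin{lem}\label{L:Resolution}
For $1\leq i\leq r$, the complex
\[
G_i=\Bigl(Ce_{i^+}\xrightarrow{(\cdot\alpha^*,\ \cdot y_i)}
\bigoplus_{s(\alpha)=i}Ce_{t(\alpha)}\oplus Ce_{\bi}
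\xrightarrow{(\cdot\alpha,\ \cdot x_i)}Ce_i\Bigr),
\]
placed in degrees $-2,-1,0$, is a projective resolution of $S_i$.
\end{lem}

\begin{proof}
Let $I=(\rho_1,\dots,\rho_r)$ and put $\rho_{\bi}=0$. Every non-trivial path has
a unique first arrow. So for each vertex $v$ of $\widetilde Q$ we have
\[
k\widetilde Qe_v=ke_v\oplus\bigoplus_{s(\beta)=v}k\widetilde Q\beta
\qquad\text{and}\qquad
Ie_v=k\widetilde Q\rho_v+\bigoplus_{s(\beta)=v}I\beta ,
\]
where $\beta$ runs through arrows of $\widetilde Q$. For $v=i$, this says that
$H^0(G_i)=S_i$ and $H^{-1}(G_i)=0$. For $v=\bi$, it says that $Ie_{\bi}=Iy_i$.
Thus $\cdot y_i\colon Ce_{i^+}\to Ce_{\bi}$ is injective, and $H^{-2}(G_i)=0$.
\end{proof}

\subsection{Realizations}

\begin{defn}\label{D:Realization}
A \emph{realization} of $C$ over $R'$ is an $R'$-module $N=\bigoplus_vN_v$,
indexed by the vertices of $\widetilde Q$, together with a $k$-algebra
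homomorphism $C\to\End_{R'}(N)$ which sends $e_v$ to the projection onto $N_v$,
subject to two conditions.
\begin{itemize}
\item[(R1)] $N_1,\dots,N_r$ represent the isomorphism classes of non-free
indecomposable objects of $\MCM(R')$, without repetition. The $N_{\bi}$ are free
of finite rank.
\item[(R2)] For each $i$, the complex
\[
L_i=\Bigl(N_i\xrightarrow{(\alpha,\ x_i)}
\bigoplus_{s(\alpha)=i}N_{t(\alpha)}\oplus N_{\bi}
\xrightarrow{(\alpha^*,\ y_i)}N_{i^+}\Bigr),
\]
placed in degrees $0,1,2$, has a subcomplex $Z_i$ which is an almost split
sequence, such that $L_i/Z_i$ is a free module concentrated in degree $1$.
\end{itemize}
\end{defn}

\begin{prop}\label{P:Realization}
If there is an equivalence $\varphi$ as in Theorem \ref{T:Main}\,(a), then $C$
has a realization over $R'$. In particular, $C$ has a realization over $R$.
\end{prop}

\begin{proof}
Replacing $\varphi$ by an isomorphic functor, we may assume that the modules
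$N_i=\varphi(M_i)$ have no free summands. They are then the non-free
indecomposables of $\MCM(R')$. We identify $\varphi(E_i)$ with
$E_i'=\bigoplus_{s(\alpha)=i}N_{t(\alpha)}$.

\medskip\noindent
1. We claim that there are almost split sequences
\begin{align}\label{E:ARprime}
0\longrightarrow N_i\xrightarrow{(f_i',\ u_i)}E_i'\oplus P_i'
\xrightarrow{(g_i',\ v_i)}N_{i^+}\longrightarrow0
\end{align}
with $P_i'$ free, such that $f_i'=\varphi(f_i)$ and $g_i'=\varphi(g_i)$ in the
stable category.

Take any almost split sequence starting in $N_i$. It ends in $N_{i^+}$, because
$\varphi$ respects $\tau$. Write it as in \eqref{E:ARprime}, with some module $E$
without free summands in place of $E_i'$. In the stable category, almost split
sequences give Auslander--Reiten triangles \cite[\S I.4]{Happel}. So $f_i$ and
$f_i'$ are minimal left almost split morphisms there, with weak cokernels $g_i$
and $g_i'$. These properties are preserved by $\varphi$. By the uniqueness of
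minimal left almost split morphisms, there is a stable isomorphism
$\theta\colon E\to E_i'$ with $\theta f_i'=\varphi(f_i)$. Between modules without
free summands, maps which factor through a free module are radical, so a stable
isomorphism is represented by an isomorphism of modules. Hence we may assume that
$E=E_i'$ and $f_i'=\varphi(f_i)$.

Now $g_i'$ and $\varphi(g_i)$ are weak cokernels of the same morphism. Thus
$\varphi(g_i)=wg_i'$ and $g_i'=w'\varphi(g_i)$ for some $w,w'$ in the local ring
$\ul{\End}_{R'}(N_{i^+})$. If $g_i'$ is stably zero, we can take $w=1$.
Otherwise, $(1-w'w)g_i'=0$ shows that $1-w'w$ is not a unit, so $w$ is a unit.
Composing the second map of the sequence with an automorphism of $N_{i^+}$ which
lifts $w$ proves the claim.

\medskip\noindent
2. Let the arrows of $Q$ act by the components of the maps $f_i'$. This defines a
homomorphism $kQ\to\End_{R'}(N_1\oplus\dots\oplus N_r)$ which lifts
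$\varphi\circ\pi$. The map $g_i^*\colon E_i'\to N_{i^+}$ given by the elements
$\alpha^*$ is therefore stably equal to $\varphi(g_i)$, and hence to $g_i'$. So we
can write
\[
g_i'-g_i^*=c_ib_i,\qquad
E_i'\xrightarrow{b_i}P_i''\xrightarrow{c_i}N_{i^+},
\]
with $P_i''$ free of finite rank. Put $N_{\bi}=P_i'\oplus P_i''$. Let $x_i$ act
by $(u_i,\,b_if_i')$ and $y_i$ by $(v_i,\,c_i)$. Then the diagram
\[
\begin{CD}
N_i@>{(f_i',\ u_i)}>>E_i'\oplus P_i'@>{(g_i',\ v_i)}>>N_{i^+}\\
@|@VV{\iota}V@|\\
N_i@>{(f_i',\ u_i,\ b_if_i')}>>E_i'\oplus P_i'\oplus P_i''
@>{(g_i^*,\ v_i,\ c_i)}>>N_{i^+}
\end{CD}
\]
commutes, where $\iota(z,p)=(z,p,b_i(z))$. The composition of the lower row is
the action of $\rho_i$, and the diagram shows that it is zero. Hence $C$ acts on
$N$, and the lower row is $L_i$. Since $\iota$ is injective with cokernel
$P_i''$, condition (R2) holds.
\end{proof}

\section{Classical and relative singularity categories}\label{S:Main}

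We show that every realization of $C$ yields an embedding of the relative
singularity category into the derived category $\cd(C)$ of right $C$-modules,
and that the image is always the same. Theorem \ref{T:Main} follows.

\subsection{A universal property}

\begin{defn}
Let $\cn\subseteq\cd(C)$ be the subcategory of complexes $Y$ such that $H^n(Y)=0$
for $n\gg0$ and every $H^n(Y)$ has a finite composition series with factors among
$DS_1,\dots,DS_r$.
\end{defn}

Fix a realization $N$ of $C$ over $R'$, where $R'=R$ is allowed, and let $A'$ be
the Auslander algebra of $R'$. We apply Section \ref{S:Acyclic} to $R'$. As $C$
acts on $N$, there is a triangle functor
\begin{align}
\Phi=\Hom_{R'}(N,\ba(-))\colon\Delta_{R'}(A')\longrightarrow\cd(C).
\end{align}
For $1\leq j\leq r$, put $U_j=\Phi(N_j)$ and consider the canonical map
\[
\eta_j\colon e_jC\longrightarrow\Hom_{R'}(N,N_j)
\xrightarrow{\ \varepsilon_*\ }\Hom_{R'}(N,\ba N_j)=U_j .
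\]

\begin{prop}\label{P:Universal}
The complex $U_j$ lies in $\cn$, and for every $Y\in\cn$ the map
\[
\eta_j^*\colon\Hom_{\cd(C)}(U_j,Y)\longrightarrow
\Hom_{\cd(C)}(e_jC,Y)=H^0(Y)e_j
\]
is bijective. In particular, up to isomorphism, $U_j$ depends neither on $R'$ nor
on the realization.
\end{prop}

\begin{proof}
1. The complex $U_j$ vanishes in positive degrees. By \eqref{E:Stable} and (A),
its cohomology modules are finite dimensional, and $C$ acts on them through the
finite dimensional algebra $\ul{\End}_{R'}(N)$. In this algebra the idempotents
$e_{\bi}$ vanish by (R1), and the arrows of $Q$ lie in the radical by (R2). Hence
$U_j\in\cn$.

\medskip\noindent
2. We claim that $\eta_j\otimes_CG_i$ is a quasi-isomorphism for $1\leq i\leq r$.
For a complex $X$ of $R'$-modules we have
$\Hom_{R'}(N,X)\otimes_CCe_v=\Hom_{R'}(N_v,X)$, and therefore
\[
\Hom_{R'}(N,X)\otimes_CG_i\cong\Hom^\bullet_{R'}(L_i,X),
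\]
naturally in $X$. So $\eta_j\otimes_CG_i$ is the upper row of the following
commutative diagram, whose vertical maps are restrictions.
\[
\begin{CD}
e_jG_i@>{\kappa}>>\Hom^\bullet_{R'}(L_i,N_j)@>>>\Hom^\bullet_{R'}(L_i,\ba N_j)\\
@.@VV{\lambda}V@VV{\mu}V\\
@.\Hom^\bullet_{R'}(Z_i,N_j)@>{\nu}>>\Hom^\bullet_{R'}(Z_i,\ba N_j)
\end{CD}
\]
It suffices to see that $\mu$, $\nu$ and $\lambda\kappa$ are quasi-isomorphisms.
\begin{itemize}
\item The map $\mu$ is surjective with acyclic kernel, because $L_i/Z_i$ is a
shifted free module and $\ba N_j$ is acyclic.
\item Since $\Ext^1_{R'}(N_{i^+},R')=0$, the complex $\Hom^\bullet_{R'}(Z_i,R')$
is acyclic. As $Z_i$ is bounded, $\Hom^\bullet_{R'}(Z_i,\bp N_j)$ is acyclic as
well. By \eqref{E:Triangle}, $\nu$ is a quasi-isomorphism.
\item If $i\neq j$, then $e_jG_i$ is acyclic by Lemma \ref{L:Resolution}, and
$\Hom^\bullet_{R'}(Z_i,N_j)$ is acyclic because $Z_i$ is almost split. If $i=j$,
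then for the same reasons both complexes have one-dimensional total cohomology,
spanned by $e_i$ and by the identity of $N_i$, respectively. The map
$\lambda\kappa$ sends the first element to the second.
\end{itemize}

\medskip\noindent
3. Let $W$ be a right bounded complex of projective $C$-modules which is
quasi-isomorphic to the cone of $\eta_j$. By Step 2 and
Lemma \ref{L:Resolution}, the complexes $W\otimes_CS_i$ are acyclic. Let
$Y\in\cn$. The complex $DY$ is the increasing union of its standard truncations
$\sigma^{\leq n}DY$. Each of these has bounded cohomology, and so lies in the
triangulated subcategory of $\cd(C^{\mathrm{op}})$ generated by
$S_1,\dots,S_r$. Thus $W\otimes_C\sigma^{\leq n}DY$ is acyclic for all $n$, and
hence so is the direct limit $W\otimes_CDY$. It follows that
\[
\Hom^\bullet_C(W,DDY)\cong D(W\otimes_CDY)
\]
is acyclic. The map $Y\to DDY$ is a quasi-isomorphism, since each $H^n(Y)$ is
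finite dimensional. Therefore $\Hom_{\cd(C)}(W,Y[n])=0$ for all $n$, and
$\eta_j^*$ is bijective.

The category $\cn$ and the functor $Y\mapsto H^0(Y)e_j$ are defined in terms of
$C$ alone. So the last assertion follows from Yoneda's lemma.
\end{proof}

\subsection{Independence of the realization}

\begin{thm}\label{T:Key}
The functor $\Phi$ is a triangle equivalence from $\Delta_{R'}(A')$ onto the
smallest triangulated subcategory of $\cd(C)$ which contains $U_1,\dots,U_r$.
This subcategory depends neither on $R'$ nor on the realization.
\end{thm}

\begin{proof}
For $1\leq j,l\leq r$ and $n\in\mathbb Z$, consider the composition
\begin{align*}
\Hom_{\Delta_{R'}(A')}(N_j,N_l[n])
&\xrightarrow{\ \Phi\ }\Hom_{\cd(C)}(U_j,U_l[n])\\
&\xrightarrow{\ \eta_j^*\ }H^n(U_l)e_j=\Hom_K(N_j,\ba N_l[n]).
\end{align*}
It sends $h$ to $\ba(h)\circ\varepsilon$, so it is bijective by
Lemma \ref{L:Acyclic} and \eqref{E:Adjoint}. Since $U_l[n]\in\cn$, the second map
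is bijective by Proposition \ref{P:Universal}. Hence the first map is bijective.

Every object of $\MCM(R')$ is a finite direct sum of copies of
$R',N_1,\dots,N_r$. Using brutal truncations, we see that every object of
$\Delta_{R'}(A')$ is obtained from $N_1,\dots,N_r$ by finitely many shifts and
cones. By the five lemma, $\Phi$ is fully faithful. Its essential image is then
the triangulated subcategory generated by the $U_j$. The last assertion follows
from Proposition \ref{P:Universal}.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{T:Main}]
$[(b)\Rightarrow(a)]$ A triangle equivalence sends Auslander--Reiten triangles to
Auslander--Reiten triangles, so it respects $\tau$ on objects.

$[(a)\Rightarrow(c)]$ Let $C$ be a framed mesh algebra of $R$. By
Proposition \ref{P:Realization}, it has realizations over both $R$ and $R'$. By
Theorem \ref{T:Key}, the categories $\Delta_R(A)$ and $\Delta_{R'}(A')$ are
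triangle equivalent to the same subcategory of $\cd(C)$.

$[(c)\Rightarrow(b)]$ Here $A$ and $A'$ may be any non-commutative resolutions,
and the rings need not be $\MCM$--finite. The subcategory $\Delta_0$ of
Proposition \ref{P:Recover} is defined by morphisms and shifts only, so it is
preserved by triangle equivalences. Passing to the quotients gives
$\cd_{sg}(R)\cong\cd_{sg}(R')$. Now (b) follows from (B).
\end{proof}

\subsection{Concluding remarks}

\begin{rem}
We allowed the $\alpha^*$ to be arbitrary linear combinations of paths, so we did
not assume that $\ul{\MCM}(R)$ is standard. This matters: Takashima
\cite{Takashima} has shown that standardness fails for some rational double
points in characteristics $2$, $3$ and $5$.
\end{rem}

\begin{rem}
The method of \cite{Kalck,KY1} also yields an explicit dg model of $\Delta_R(A)$,
the dg Auslander algebra. This description is not part of Theorem \ref{T:Main},
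and we neither use nor reprove it.
\end{rem}

\end{document}
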